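\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\Nil}{\operatorname{Nil}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\dia}{\mathbf{dg}}
\newcommand{\had}{\mathbf{hg}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{An elementary proof of the nilpotence bound for diagonals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The local monodromy of a power series limits how few variables suffice to write it as a diagonal. Harder and Kramer-Miller proved that, for the diagonal of a series in $x_0,\dots,x_n$, the Jordan blocks have size at most $n$ if the series is rational and at most $n+1$ if it is algebraic. Their proof rests on resolution of singularities and Deligne's open monodromy theorem. We give a short, self-contained proof of both bounds that uses only polynomial algebra. Its main step is an induction on the degree of a monomial in characteristic $p$. We then deduce, by equally elementary means, that ${}_nF_{n-1}(\frac12,\dots,\frac12;1,\dots,1\mid x)$ has diagonal grade and Hadamard grade $n$.
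\end{abstract}

\section{Introduction}

Let $K$ be a number field. A series $h=\sum a_{i_0,\dots,i_n}x_0^{i_0}\cdots x_n^{i_n}$ in $K[[x_0,\dots,x_n]]$ has the diagonal
\[
\Delta_n(h)=\sum_{i\ge0}a_{i,\dots,i}\,x^i,
\]
and two series in one variable have the Hadamard product $\sum a_ix^i*\sum b_ix^i=\sum a_ib_ix^i$. Each operation gives a way to measure the complexity of a series.

\begin{definition}
The \emph{diagonal grade} $\dia(f)$ of $f\in K[[x]]$ is the least $n$ for which $f=\Delta_n(h)$ with $h$ rational. The \emph{Hadamard grade} $\had(f)$ is $0$ for rational $f$, and is otherwise the least number of algebraic series whose Hadamard product is $f$. A grade is $\infty$ when there is no such expression.
\end{definition}

The first notion comes from \cite{HK} and the second from Allouche and Mend\`es France \cite{AM}. Rivoal and Roques \cite{RR} showed that every Hadamard grade occurs, assuming the Lang--Rohrlich conjecture. Harder and Kramer-Miller \cite{HK} proved unconditionally that every value of either grade occurs. Their main theorem \cite[Theorem 2.5]{HK} concerns the size $\Nil(f)$ of the largest Jordan block at $x=0$ of the minimal differential equation of $f$. It states that
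\[
\Nil(\Delta_n(h))\le n+1\quad\text{for algebraic }h,\qquad
\Nil(\Delta_n(h))\le n\quad\text{for rational }h\ \ (n\ge 1).
\]
This also gives one direction of a conjecture of Hassani, Maillard and Zenine \cite{HMZ}.

The proof in \cite{HK}, which is the only one we know of, realizes the diagonal as a solution of a Gauss--Manin connection. It compactifies the underlying family by Hironaka's theorem and applies Deligne's open monodromy theorem \cite[Theorem 14.3]{Katz}. In the rational case it also uses the vanishing of $H^n(X,\cO_X)$ for a smooth proper rational variety $X$.

In this article we prove both bounds without these tools (Theorem \ref{t:main}). We write the diagonal as a formal integral of a rational function $A/Q$ and add $t(y_0^d+\dots+y_n^d)$ to the homogenized denominator. Reduction of pole order gives a differential operator $L$ for the perturbed integral. A computation with monomials shows that $L$ divides $(d/dx)^{pn}$ modulo almost every prime $p$. By Gauss's lemma this divisibility survives setting $t=0$, however singular $Q$ is, which is why no singularities need to be resolved. The bound on Jordan blocks follows from the divisibility.

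Most of the ingredients are classical. The pole reduction and the operators $D_i$ below are due to Dwork \cite{Dwork} and Griffiths \cite{Griffiths}. Christol \cite{Christol} combined pole reduction with a deformation, which he credits to Dwork, to prove that diagonals are $D$-finite; see Bostan, Lairez and Salvy \cite{BLS} for an algorithmic treatment. Writing an algebraic series as a residue is a standard device, used for diagonals by Furstenberg \cite{Furstenberg}.

The strategy of bounding monodromy through $p$-curvature is that of Katz \cite{Katz}. Lemma \ref{l:katz} is a case of his Theorem 13.0 (see also Honda \cite{Honda}), and he proves nilpotence for smooth proper families by cohomological methods. The appearance of $p$-th powers of partial derivatives as the $p$-curvature of a twisted de Rham complex is known from Ogus and Vologodsky \cite{OV}. Reduction modulo $p$ has recently been applied to the monodromy of isolated singularities by Chen \cite[Appendix C]{Chen} and by Pomerleano and Seidel \cite[\S9]{PS}. A different resolution-free approach to Gauss--Manin connections, through fibrations in curves, is developed by Andr\'e and Baldassarri \cite{AB}. Our contribution is the monomial argument of Lemma \ref{l:key}, which gives the sharp exponent directly, and its combination with the deformation. The classical lemmas that we need are reproved in full.

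The bound on local monodromy occupies \S\ref{s:bounds}. In \S\ref{s:applications} we recover the principal applications in \cite{HK}: the grades of the nonresonant hypergeometric series with lower parameters $1$, and the diagonal grade of the Ap\'ery series.

\section{Local monodromy bounds}\label{s:bounds}

Write $\partial=\partial/\partial x$ and $\theta=x\partial$. For a field $E$ with a derivation $\delta$, we write $E[\delta]$ for the ring of formal operators $\sum a_i\delta^i$, with the rule $\delta a=a\delta+\delta(a)$.

\subsection{Background on differential operators and nilpotence}

For a $D$-finite series $f\in K((x))$, let $L_f\in K(x)[\partial]$ be its monic annihilator of least order, and put
\[
M_f=K(x)[\partial]\cdot f\;\cong\;K(x)[\partial]/K(x)[\partial]L_f.
\]

\begin{definition}
A basis of $M_f$ over $K(x)$ is \emph{regular} if the matrix $\Gamma$ of $\theta$ in that basis has no pole at $x=0$. Its \emph{residue} is $\Gamma(0)$. We let $\Nil(f)$ be the largest size of a Jordan block of such a residue. We put $\Nil(f)=\infty$ if $f$ is not $D$-finite or has no regular basis, and $\Nil(0)=0$.
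\end{definition}

Since all regular bases are allowed, an upper bound for $\Nil(f)$ applies to every choice of lattice in \cite[Definition 2.2]{HK}. By Fuchsian theory, a finite $\Nil(f)$ is the size of the largest Jordan block of the local monodromy at $0$. We will not need this interpretation.

Let $t$ be a new variable with $\partial(t)=0$, and put $F=K(x,t)$. Given a prime $\p$ of $K$, with residue field $\kappa$ of characteristic $p$, let $\cO\subset F$ be the localization of $\cO_K[x,t]$ at the ideal generated by $\p$. The ring $\cO$ is stable under $\partial$ and has residue field $\bar F=\kappa(x,t)$. A bar denotes reduction, and ``almost all'' means all but finitely many. For almost all $\p$, a given nonzero element of $F$ is a unit of $\cO$ and has the same orders along $x=0$ and $t=0$ as its reduction.

\begin{definition}
A monic operator $L\in F[\partial]$ is \emph{$m$-nilpotent} if, for almost all $\p$, its reduction $\bar L$ is a right factor of $\partial^{pm}$ in $\bar F[\partial]$.
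\end{definition}

In the usual language, the $m$-th power of the $p$-curvature vanishes. The property passes to monic right factors. If $L$ does not involve $t$, then neither does the quotient of $\partial^{pm}$ by $\bar L$. We use the following form of Gauss's lemma twice, first at $t=0$ and then at $x=0$.

\begin{lemma}\label{l:gauss}
Let $E$ be a field with a discrete valuation $v$ and a derivation $\delta$ such that $v(\delta(a))\ge v(a)$ for all $a$. Let $U,L\in E[\delta]$ be monic. If the coefficients of $UL$ have nonnegative valuation, then so do those of $U$ and $L$.
\end{lemma}

\begin{proof}
Write $U=\sum a_i\delta^i$ and $L=\sum b_j\delta^j$. Let $i_0$ and $j_0$ be the largest indices at which $v(a_i)$ and $v(b_j)$ are minimal. The coefficient of $\delta^{i_0+j_0}$ in $UL$ is the sum of the terms $\binom ik a_i\delta^k(b_j)$ with $i+j-k=i_0+j_0$. Every term other than $a_{i_0}b_{j_0}$ has $i>i_0$ or $j>j_0$, and so has larger valuation. Hence $v(a_{i_0})+v(b_{j_0})\ge0$. Both summands are at most $0$ because $U$ and $L$ are monic, so both are $0$.
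\end{proof}

\begin{lemma}\label{l:specialize}
If $L\in F[\partial]$ is $m$-nilpotent, then its coefficients have no pole along $t=0$, and $L|_{t=0}$ is $m$-nilpotent.
\end{lemma}

\begin{proof}
For almost all $\p$ we have $\partial^{pm}=U\bar L$. By Lemma \ref{l:gauss} with $v=\operatorname{ord}_t$ and $\delta=\partial$, neither $U$ nor $\bar L$ has a pole along $t=0$. Thus $L$ has none, and we may set $t=0$ in the factorization.
\end{proof}

\begin{lemma}[Katz]\label{l:katz}
If $f\in K((x))$ is annihilated by an $m$-nilpotent operator in $K(x)[\partial]$, then $\Nil(f)\le m$.
\end{lemma}

\begin{proof}
The operator $L_f$ is a right factor of the given one, so it is $m$-nilpotent. Let $r$ be its order. Since $x^k\partial^k=\theta(\theta-1)\cdots(\theta-k+1)$, the operator $x^rL_f$ is monic in $\theta$. In $\kappa(x)[\partial]$ the elements $x^p$ and $\partial^p$ are central, and the same identity gives
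\[
x^{pm}\partial^{pm}=(\theta^p-\theta)^m .
\]
For almost all $\p$ this central operator has the right factor $x^r\bar L_f$. Lemma \ref{l:gauss}, with $v=\operatorname{ord}_x$ and $\delta=\theta$, shows that the coefficients of $x^r\bar L_f$ in powers of $\theta$ have no pole at $0$. The same then holds for $x^rL_f$, so $f,\theta f,\dots,\theta^{r-1}f$ is a regular basis.

Now take any regular basis, with matrix $\Gamma$. For almost all $\p$ it reduces to a basis of $\bar M=\kappa(x)[\partial]/\kappa(x)[\partial]\bar L_f$ with matrix $\bar\Gamma$. Let $\Lambda$ be the $\kappa[x]_{(x)}$-span of this basis. The operator $(\theta^p-\theta)^m$ is central and kills the generator $1$ of $\bar M$, so it kills $\bar M$. It therefore kills $\Lambda/x\Lambda$, on which $\theta$ acts by $\bar\Gamma(0)$.

Let $\mu(T)$ be the minimal polynomial of $\Gamma(0)$. For almost all $\p$, the powers $\Gamma(0)^j$ with $j<\deg\mu$ remain linearly independent after reduction, so $\bar\mu$ is the minimal polynomial of $\bar\Gamma(0)$. Thus $\bar\mu$ divides $(T^p-T)^m$. As $T^p-T$ has simple roots, $\bar\mu$ has no root of multiplicity greater than $m$, and hence neither has $\mu$.
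\end{proof}

\subsection{A computation in characteristic $p$}

Let $E$ be a field, write $E[y]=E[y_0,\dots,y_n]$, and let $G\in E[y]$ be a form of degree $d\ge2$. Put
\[
\partial_i=\partial/\partial y_i,\qquad G_i=\partial_i(G),\qquad D_i=\partial_i-G_i\qquad(0\le i\le n).
\]
The \emph{weight} of a form of degree $e$ is the rational number $(e+n+1)/d$. For a vector $u=(u_0,\dots,u_n)$ of positive integers, the monomial $y^{u-1}=\prod y_i^{u_i-1}$ thus has weight $(u_0+\dots+u_n)/d$. We consider the condition
\begin{equation}\label{eq:J}\tag{J}
\text{every monomial of weight at least $n+1$ lies in the ideal }(G_0,\dots,G_n).
\end{equation}
It suffices to check this in weight exactly $n+1$, that is, in degree $(n+1)(d-1)$.

The next identity is a case of Jacobson's formula.

\begin{lemma}\label{l:jacobson}
Let $\delta$ be a derivation of a commutative $\mathbb F_p$-algebra with $\delta^p=0$. For any element $H$, the $p$-th iterate of the map $D=\delta+\delta(H)$ is multiplication by $\delta(H)^p$.
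\end{lemma}

\begin{proof}
Induction on $k$ gives
\[
D^k(B)=\sum_{j=0}^k\binom kj\delta^j(B)\,D^{k-j}(1),\qquad
D^k(1)=\sum_{\Pi}\prod_{S\in\Pi}\delta^{|S|}(H),
\]
where $\Pi$ runs over the partitions of the set $\{1,\dots,k\}$. The first formula gives $D^p(B)=B\,D^p(1)$. A cyclic shift of $\{1,\dots,p\}$ permutes the partitions in orbits of size $p$, apart from the finest and the coarsest, which it fixes. So $D^p(1)=\delta(H)^p+\delta^p(H)=\delta(H)^p$.
\end{proof}

\begin{lemma}\label{l:key}
Suppose that $E$ has characteristic $p>0$, that $p\nmid d$, and that $G$ satisfies \eqref{eq:J}. Then every form whose weight is an integer greater than $pn$ lies in $N=\sum_iD_iE[y]$.
\end{lemma}

\begin{proof}
Lemma \ref{l:jacobson} gives $D_i^p=-G_i^p$, so $N$ contains the ideal $\mathfrak a=(G_0^p,\dots,G_n^p)$. By \eqref{eq:J}, this ideal contains the $p$-th power of every monomial of weight at least $n+1$. In particular it contains a power of each variable, and hence all monomials of large weight. We may therefore use descending induction on the weight.

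Let $B=y^{u-1}$ have integral weight $w>pn$. Suppose first that $p\nmid u_i$ for some $i$. In the identity
\[
u_iB=D_i(y_iB)+y_iG_iB
\]
the last term has weight $w+1$, so it lies in $N$ by induction. Thus $B\in N$.

Otherwise $u=pu'$ for a vector $u'$ of positive integers. The monomial $B'=y^{u'-1}$ has weight $w/p>n$. This weight is an integer, since $dw=p\sum u_i'$ and $p\nmid d$. It is therefore at least $n+1$, so $(B')^p\in\mathfrak a$. As $(B')^p$ divides $B$, we get $B\in\mathfrak a\subset N$.
\end{proof}

\subsection{Main results}

The argument uses only the following formal properties of integration over a cycle.

\begin{definition}
A \emph{formal integral} in $n$ variables is a $K(x)$-linear map $I\colon K(x,y_1,\dots,y_n)\to K((x))$ such that $I\circ\partial=\partial\circ I$ and $I\circ\partial_i=0$ for $1\le i\le n$.
\end{definition}

\begin{proposition}\label{p:integral}
Let $I$ be a formal integral in $n\ge1$ variables and let $R\in K(x,y_1,\dots,y_n)$. Then $I(R)$ is annihilated by an $n$-nilpotent operator in $K(x)[\partial]$. Consequently $\Nil(I(R))\le n$.
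\end{proposition}

\begin{proof}
For a large enough $d$, write $R=(A/Q)|_{y_0=1}$, where $A,Q\in K(x)[y]$ are forms of degrees $d-n-1$ and $d$. Then $A$ has weight $1$. Put
\[
G=Q+t(y_0^d+\dots+y_n^d)\in F[y].
\]

\emph{Step 1: construction of an operator $L$.}
Condition \eqref{eq:J} says that the map $(C_i)\mapsto\sum C_iG_i$, on forms $C_i$ of degree $n(d-1)$, is onto the forms of degree $(n+1)(d-1)$. The matrix of this map is linear in $G$. The condition holds for $y_0^d+\dots+y_n^d$, because a monomial of degree $(n+1)(d-1)$ is divisible by some $y_i^{d-1}$. A maximal minor that is nonzero for this form is the leading coefficient in $t$ of the same minor for $G$. Hence $G$ satisfies \eqref{eq:J} over $F$.

For each of the finitely many monomials $B$ of weight $n+1$, fix forms $C_{B,i}$ of degree $n(d-1)$ with $B=\sum C_{B,i}G_i$. Multiplying one of these identities by a monomial writes any monomial of weight $w\ge n+1$ as
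\begin{equation}\label{eq:reduce}
\sum_iC_iG_i=\sum_i\partial_i(C_i)-\sum_iD_i(C_i),
\end{equation}
where $\sum\partial_i(C_i)$ has weight $w-1$. Therefore
\[
W=F[y]\Big/\sum_iD_iF[y]
\]
is spanned over $F$ by the finite set $\mathcal B$ of monomials of weight less than $n+1$. The map $\nabla=\partial-\partial(G)$ on $F[y]$ commutes with every $D_i$. So $W$ is an $F[\partial]$-module, with $\partial$ acting as $\nabla$. Let $L\in F[\partial]$ be the monic operator of least order that kills the class of $A$, and let $r$ be its order.

\emph{Step 2: $L$ is $n$-nilpotent.}
The classes of $A,\nabla A,\dots,\nabla^{r-1}A$ in $W$ are linearly independent. Choose an $F$-linear map $\pi\colon F[y]\to F[\partial]$ that factors through $W$ and sends $\nabla^jA$ to $\partial^j$ for $j<r$. For every $k$, Euclidean division of $\partial^k$ by $L$ then takes the form
\begin{equation}\label{eq:division}
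\partial^k=U_kL+\pi(\nabla^kA).
\end{equation}

For almost all $\p$, we have $p\nmid d$, and the finitely many coefficients of $A$, $G$, $L$, the $C_{B,i}$ and the elements of $\pi(\mathcal B)$ lie in $\cO$. Fix such a prime. Then $\bar G$ satisfies \eqref{eq:J}, and $U_k\in\cO[\partial]$ for all $k$ because $L$ is monic. The reduction \eqref{eq:reduce} introduces no denominators, so $\pi(\cO[y])\subset\cO[\partial]$. Thus $\pi$ reduces to a linear map $\bar\pi\colon\bar F[y]\to\bar F[\partial]$ that vanishes on $\sum\bar D_i\bar F[y]$.

The $p$-th iterate of $\partial$ is zero on $\bar F[y]$, since it is a derivation that kills $\kappa$, $x$, $t$ and the $y_i$. Lemma \ref{l:jacobson} therefore gives
\[
\bar\nabla^{pn}\bar A=(-\partial(\bar G))^{pn}\,\bar A .
\]
This is a form of weight $pn+1$, possibly zero, so $\bar\pi$ kills it by Lemma \ref{l:key}. Reducing \eqref{eq:division} with $k=pn$ gives $\partial^{pn}=\bar U_{pn}\bar L$.

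\emph{Step 3: setting $t=0$.}
For $S\in F[y,1/G]$, define $I(S)\in K((x))((t))$ by setting $y_0=1$, expanding in powers of $t$, and applying $I$ to each coefficient. This map is $F$-linear, commutes with $\partial$, and kills the images of $\partial_1,\dots,\partial_n$. If $S$ is homogeneous of degree $-n$ in $y$, then also $I(\partial_0S)=0$, because Euler's identity gives $y_0\partial_0S=-\sum_{i\ge1}\partial_i(y_iS)$.

Define an $F$-linear map $\Phi\colon F[y]\to K((x))((t))$ on forms $B$ of weight $w$ by
\[
\Phi(B)=\begin{cases}(w-1)!\;I(B/G^w)&\text{if }w\in\Z,\\ 0&\text{otherwise.}\end{cases}
\]
The quotient rule gives $\Phi\circ\nabla=\partial\circ\Phi$. We claim that $\Phi(D_iC)=0$ for every form $C$. The two terms of $D_iC$ have weights $w$ and $w+1$, where $w=(\deg C+n)/d$ is positive since $n\ge1$. If $w\notin\Z$, the claim is clear. If $w\in\Z$, then $C/G^w$ has degree $-n$, and
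\[
\Phi(D_iC)=(w-1)!\;I\bigl(\partial_i(C/G^w)\bigr)=0 .
\]
So $\Phi$ induces an $F[\partial]$-linear map on $W$, and $L$ annihilates
\[
\Phi(A)=I(A/G)=I(R)+O(t).
\]
By Lemma \ref{l:specialize}, the operator $L|_{t=0}$ is defined and $n$-nilpotent. Taking constant terms in $t$ shows that it annihilates $I(R)$. The last assertion now follows from Lemma \ref{l:katz}.
\end{proof}

\begin{theorem}[{\cite[Theorem 2.5]{HK}}]\label{t:main}
Let $h\in K[[x_0,\dots,x_n]]$ be algebraic over $K(x_0,\dots,x_n)$, and let $f=\Delta_n(h)$. Then $\Nil(f)\le n+1$. If $h$ is rational and $n\ge1$, then $\Nil(f)\le n$.
\end{theorem}

The condition $n\ge1$ is implicit in \cite{HK}, as a nonzero rational function of $x$ has $\Nil=1$.

\begin{proof}
Let $E=K(x,y_1,\dots,y_n)$, viewed inside the field $\Omega=K((y_1))\cdots((y_n))((x))$, on which $\partial,\partial_1,\dots,\partial_n$ act termwise. Let $\Res\colon\Omega\to K((x))$ extract the coefficient of $(y_1\cdots y_n)^{-1}$. This map is $K((x))$-linear, commutes with $\partial$, and kills the image of each $\partial_i$. The element
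\[
g=\frac1{y_1\cdots y_n}\,h\Bigl(\frac{x}{y_1\cdots y_n},y_1,\dots,y_n\Bigr)\in\Omega
\]
is algebraic over $E$ and satisfies $\Res(g)=f$. If $h$ is rational, then $g\in E$, and we apply Proposition \ref{p:integral} to the formal integral $\Res|_E$.

In general we use one more variable $z$. For $S\in E(z)$, let $\rho(S)\in\Omega$ be the coefficient of $s^{-1}$ in $S(g+s)\in\Omega((s))$. The map $\rho$ is $E$-linear and kills the image of $\partial_z$. For $\delta\in\{\partial,\partial_1,\dots,\partial_n\}$, the chain rule gives
\[
\delta\bigl(S(g+s)\bigr)=(\delta S)(g+s)+\delta(g)\,(\partial_zS)(g+s),
\]
so $\delta\circ\rho=\rho\circ\delta$. Hence $I=\Res\circ\rho$ is a formal integral in the $n+1$ variables $y_1,\dots,y_n,z$. Let $P\in E[z]$ be the minimal polynomial of $g$, and put $R=z\,\partial_z(P)/P$. Since $g$ is a simple root of $P$, we have $\rho(R)=g$. Thus $f=I(R)$, and Proposition \ref{p:integral} gives $\Nil(f)\le n+1$.
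\end{proof}

\begin{corollary}[{\cite[Corollary 2.6]{HK}}]\label{c:grades}
If $f\in K[[x]]$ is not rational, then $\dia(f)\ge\Nil(f)$ and $\had(f)\ge\Nil(f)$.
\end{corollary}

\begin{proof}
The first inequality is the rational case of Theorem \ref{t:main}. The second follows from the algebraic case, because $f_1*\dots*f_k=\Delta_{k-1}\bigl(f_1(x_0)\cdots f_k(x_{k-1})\bigr)$.
\end{proof}

\begin{remark}
We did not assume that diagonals are $D$-finite, or that their equations are regular at $0$. Both facts were obtained in the course of the proof.
\end{remark}

\section{Applications}\label{s:applications}

To determine a grade from Corollary \ref{c:grades}, one needs the minimal operator of the series and a representation that attains the bound. We supply both for the main examples of \cite{HK}.

\subsection{Hypergeometric functions}

Let $n\ge1$ and $\alpha_1,\dots,\alpha_n\in\Q\smallsetminus\Z$. With $(\alpha)_k=\alpha(\alpha+1)\cdots(\alpha+k-1)$, put
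\[
f={}_nF_{n-1}(\alpha_1,\dots,\alpha_n;1,\dots,1\mid x)=\sum_{k\ge0}a_kx^k,\qquad
a_k=\prod_{i=1}^n\frac{(\alpha_i)_k}{k!}.
\]
The treatment of these series in \cite{HK} uses Levelt's description of the monodromy and a theorem of Denef and Lipshitz. Two direct computations suffice instead.

\begin{proposition}\label{p:hyper}
The series $f$ is not rational, and $\Nil(f)=n$.
\end{proposition}

\begin{proof}
After multiplication on the left by a rational function, any nonzero annihilator of $f$ has the form $\sum_{j=0}^sx^jP_j(\theta)$, with polynomials $P_j$ and $P_0\ne0$. Taking the coefficient of $x^k$ and dividing by $a_k\neq 0$ gives
\[
P_0(k)=-\sum_{j=1}^sP_j(k-j)\prod_{l=1}^j\frac{(k-l+1)^n}{\prod_i(k-l+\alpha_i)}\qquad(k\ge s).
\]
This is therefore an identity of rational functions of $k$. No $\alpha_i$ is an integer, so the right side vanishes to order at least $n$ at $k=0$. Hence $\deg P_0\ge n$, and $L_f$ has order at least $n$.

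On the other hand, $\theta^nf=x\prod_i(\theta+\alpha_i)f$. So $f,\theta f,\dots,\theta^{n-1}f$ is a regular basis of $M_f$, and its residue is a single nilpotent Jordan block of size $n$. For $n\ge2$ this shows that $f$ is not rational. For $n=1$ we have $f=(1-x)^{-\alpha_1}$, which is not rational either.
\end{proof}

\begin{theorem}[{cf.\ \cite[Theorem 3.3]{HK}}]\label{t:hyper}
We have $\dia(f)=\had(f)=n$.
\end{theorem}

\begin{proof}
Both grades are at least $n$ by Proposition \ref{p:hyper} and Corollary \ref{c:grades}. The factorization $f=(1-x)^{-\alpha_1}*\dots*(1-x)^{-\alpha_n}$ gives $\had(f)\le n$.

Write $\alpha_i=c_i/b$ with $c_i\in\Z$ and a common denominator $b\ge1$. The polynomial $\phi(y)=(1-(1-y)^b)/y$ has $\phi(0)=b\ne0$. The change of variable $s=y\phi(y)$, for which $1-s=(1-y)^b$, gives
\[
\frac{(\alpha_i)_k}{k!}
=\operatorname*{res}_{s=0}\frac{(1-s)^{-\alpha_i}}{s^{k+1}}\,ds
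=[y^k]\,\frac{b(1-y)^{b-1-c_i}}{\phi(y)^{k+1}} .
\]
Expanding in powers of $x_0$, we conclude that
\[
f=\Delta_n\left(\frac{b^n\prod_{i=1}^n(1-x_i)^{b-1-c_i}}{\phi(x_1)\cdots\phi(x_n)-x_0}\right).
\]
Thus $\dia(f)\le n$.
\end{proof}

\begin{corollary}
For each $n\ge1$, the series
\[
{}_nF_{n-1}\bigl(\tfrac12,\dots,\tfrac12;1,\dots,1\mid x\bigr)=\Delta_n\left(\frac{2^n}{(2-x_1)\cdots(2-x_n)-x_0}\right)
\]
has diagonal grade and Hadamard grade $n$. In particular, both grades take every nonnegative integer value.
\end{corollary}

\subsection{The Ap\'ery series}

\begin{example}[{cf.\ \cite[Example 3.9]{HK}}]
Let $f=\sum_{k\ge0}\sum_{j=0}^k\binom kj^2\binom{k+j}j^2x^k$. Ap\'ery's recurrence says that $f$ is annihilated by the Fuchsian operator
\[
\theta^3-x(2\theta+1)(17\theta^2+17\theta+5)+x^2(\theta+1)^3 .
\]
Its exponents are $(0,0,0)$ at $0$, $(1,1,1)$ at $\infty$, $(0,\frac12,1)$ at the two roots of $x^2-34x+1$, and $(0,1,2)$ elsewhere. A right factor of order $r$ has $r$ of these exponents at each point $c\in\mathbb P^1$. If $\sigma_c$ denotes their sum, Fuchs's relation reads $\sum_c\bigl(\sigma_c-\binom r2\bigr)=-r(r-1)$. The left side is at least $1$ when $r=1$ and at least $-1$ when $r=2$, so the operator is irreducible.

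It follows that $f,\theta f,\theta^2f$ is a regular basis whose residue is one Jordan block of size $3$. Corollary \ref{c:grades} gives $\dia(f)\ge3$. Straub \cite[Theorem 1.1]{Straub} proved that
\[
f=\Delta_3\left(\frac1{(1-x_0-x_1)(1-x_2-x_3)-x_0x_1x_2x_3}\right),
\]
and so $\dia(f)=3$.
\end{example}

\end{document}
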